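# Anisotropic bilinear wave estimates for arbitrary frequency sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selberg proved that the bilinear $L^2$ estimate for the wave equation in $\mathbb R^{1+3}$ improves when the output frequency is confined to a slab. We replace the slab by an arbitrary measurable set or weight. The constant is governed by the integrals of the weight along lines parallel to the frequencies of one factor. For equal signs and comparable frequencies, this determines the best translation-invariant constant for every weight, up to an absolute factor. In the other cases we lose at most one logarithm. There is no loss for curved slabs, which include Selberg's slabs, and no loss for any weight in dimensions $n\ge4$. We also prove a trace theorem for Frostman measures of dimension $(n+1)/2$, an exponent which is sharp for $n=2,3$.

## 1. Results

Let $u_j=e^{\pm_j it|\nabla|}f_j$, $j=1,2$, be free waves on $\mathbb R^{1+n}$, with $\widehat{f_j}$ supported in $N_j/2\le|\xi|\le N_j$. Fix $\Theta\subset\mathbb S^{n-1}$ and assume that $\widehat{f_1}(\xi)=0$ unless $\xi/|\xi|\in\Theta$. Put
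$$N=\min(N_1,N_2),\qquad \lambda=\frac{\max(N_1,N_2)}N,\qquad \theta_j(\xi)=\pm_j\frac{\xi}{|\xi|}.$$
For a positive measure $\nu$ on $\mathbb R^n$ define
$$\|u\|_\nu^2=\int_{\mathbb R}\int|\mathcal F_xu(t,\xi)|^2\,d\nu(\xi)\,dt .$$
For a weight $w\ge0$, identified with $w\,d\xi$, let $\mathcal C(w)$ be the best constant in
$$\|u_1u_2\|_w^2\le\mathcal C(w)\|f_1\|_2^2\|f_2\|_2^2 .$$
Implicit constants depend only on $n$ unless stated otherwise.

A function with space-time Fourier support in $|\tau\mp_j|\xi||\le L_j$ is a superposition of free waves modulated by $e^{it\sigma}$, $|\sigma|\le L_j$. For such functions, with the same restrictions on $\xi$, Minkowski's inequality and Cauchy–Schwarz give the form used in [11]:
$$\|\mathbf P_{\xi\in E}(u_1u_2)\|_{L^2}^2\lesssim \mathcal C(1_E)\,L_1L_2\,\|u_1\|_{L^2}^2\|u_2\|_{L^2}^2 .$$

### Previous results

Let $n=3$. The bilinear estimates developed by Klainerman–Machedon [7], Klainerman–Tataru [8] and Foschi–Klainerman [6] give
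$$\mathcal C(1_B)\lesssim N\min(r,N)\quad\text{for a ball $B$ of radius $r$;}\tag{1}$$
see also [11, §§1–2]. Selberg's main theorem [11, Theorem 2.1] is
$$\mathcal C(1_{\{\xi\cdot\omega\in I\}})\lesssim N|I|/\alpha\quad\text{if }|e\cdot\omega|\ge\alpha\text{ for all }e\in\Theta.\tag{2}$$
He proved a two-dimensional substitute in [12]. To my knowledge, (2) has remained the best estimate of its kind.

There are two related lines of work. Beltran and Vega [2] prove bilinear identities for frequencies restricted to linear subspaces. Nonlinear Loomis–Whitney inequalities [3, 1, 9] give traces of convolutions on curved submanifolds under a transversality condition. For a surface of output frequencies, that condition fails wherever the normal is parallel to $\theta_1-\theta_2$.

### New results

Define
$$X=X(w)=\sup_{e\in\Theta}\ \operatorname*{ess\,sup}_{\xi\in\mathbb R^n}\int_0^Nw(\xi+\rho e)\,d\rho .$$
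For the slab in (2), $X\le|I|/\alpha$.

We speak of the *low-output case* when $\pm_1\ne\pm_2$ and $\lambda\le4$. In that case put $H=N/\operatorname{dist}(0,\operatorname{supp}w)$. Otherwise put $H=\lambda$.

**Theorem 1 (arbitrary weights).** Let $w\ge0$ be measurable, with $0<X<\infty$.

1. If $n=3$, then
$$\mathcal C(w)\lesssim NX\,\log\Big(2+\min\Big\{H,\frac{N\|w\|_\infty}{X}\Big\}\Big).$$
2. If $n=3$ and $\Theta$ is open, then $\sup_{\zeta\in\mathbb R^3}\mathcal C(w(\cdot-\zeta))\gtrsim NX$.
3. If $n\ge4$, then $\mathcal C(w)\lesssim N^{n-2}X$ for all signs and frequencies.

Thus for $n=3$, open $\Theta$, equal signs and $N_1\sim N_2$, we have
$$\sup_\zeta\,\mathcal C(w(\cdot-\zeta))\sim N\,X(w)\qquad\text{for every weight }w.$$

For example, let $E$ be the $\delta$-neighbourhood of a spherical cap of radius and diameter $\sim N$, transversal to the directions in $\Theta$. In the regime just described we get $\mathcal C(1_E)\lesssim N\delta$. Slabs covering $E$ have total width $\gtrsim N$, so covering $E$ and applying (2) gives only $N^2$.

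**Theorem 2 (curved slabs).** Let $n=3$. There is $c_*>0$ with the following property. Suppose $\psi\in C^2(\mathbb R^3)$ satisfies $|e\cdot\nabla\psi|\ge\alpha$ everywhere for all $e\in\Theta$, and $\|\nabla^2\psi\|_\infty\le c_*\alpha/N$. Then, for all signs and frequencies and every Borel set $I\subset\mathbb R$,
$$\mathcal C(1_{\{\psi\in I\}})\lesssim N|I|/\alpha .$$

Selberg's theorem is the case of linear $\psi$. It is not used in the proofs.

**Theorem 3 (fractal traces).** Let $n\ge2$ and $N_1=N_2=1$. Suppose $|\theta_1(\xi_1)-\theta_2(\xi_2)|\ge\gamma_0>0$ for $\xi_j\in\operatorname{supp}\widehat{f_j}$. If $\nu(B(\xi,\rho))\le\rho^{(n+1)/2}$ for all $\xi$ and all $\rho\le1$, then
$$\|u_1u_2\|_\nu\lesssim_{\gamma_0}\|f_1\|_2\|f_2\|_2 .$$
For $n=2,3$ the exponent $(n+1)/2$ cannot be lowered.

For $n=3$, take $\nu$ to be Lebesgue measure on $\mathbb R^2$ lifted to an arbitrary measurable graph. This yields, for transversal waves, the maximal inequality
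$$\int_{\mathbb R^2}\sup_{\xi_3}\int_{\mathbb R}|\mathcal F_x(u_1u_2)(t,\xi',\xi_3)|^2\,dt\,d\xi'\lesssim_{\gamma_0}\|f_1\|_2^2\|f_2\|_2^2 .$$
A slab estimate corresponds to placing the supremum outside both integrals.

I do not know whether the logarithm in Theorem 1(1) is necessary when $H$ is large.

### Method

All three theorems rest on Proposition 4 below. Its proof views the dual function as a time-dependent potential and shows that different time intervals give almost orthogonal operators. As in Wolff [14] and Tao [13], we use the flux of one wave through the light cones of the other. The endpoint also uses a theorem of Du and Zhang [5], a bisection of time by mass as in Christ–Kiselev [4], and an argument of Cotlar–Stein type.

## 2. A local estimate and its rescaling

Put $s=(n+1)/2$ and $\kappa=(n-1)/2=n-s$.

**Proposition 4.** Let $n\ge2$. There is $\varepsilon=\varepsilon(n)>0$ with the following property. Let $\omega_1\neq\omega_2$ be unit vectors and $\gamma=|\omega_1-\omega_2|$. Suppose $|\theta_j-\omega_j|\le\varepsilon\gamma$ on $\operatorname{supp}\widehat{f_j}$, and $\|f_j\|_2=1$. For $R\ge1$ set
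$$m(R)=\frac{R^s}{N\gamma^2}\sup_Z\nu(Z),$$
where $Z$ ranges over cylinders of length $N/R$ and radius $N\gamma/R$ with axis parallel to $\omega_1$. Then
$$\text{(a)}\ \ \|u_1u_2\|_\nu^2\lesssim\sum_{k\ge0}m(2^k),\qquad\text{(b)}\ \ \|u_1u_2\|_\nu^2\lesssim\log(2\lambda)\,\sup_{R\ge1}m(R).$$

The proof occupies Sections 2–4.

Using the axis $\omega_2$ changes $m$ by a bounded factor, so we may assume $N_1=N$. The conjugate $\overline{u_2}$ is a wave of the opposite sign with the same directions $\theta_2$. Since the signs are arbitrary, we may estimate $u_1\overline{u_2}$ instead of $u_1u_2$.

Rotate so that $\omega_1=(0,\dots,0,1)$, write $\eta=(\eta',\eta_n)$, and let $A=\operatorname{diag}(\gamma,\dots,\gamma,1)$. Define
$$\phi_j(\eta)=\gamma^{-2}(\pm_j|A\eta|-\eta_n),\qquad \widehat{g_j}(\eta)=(\det NA)^{1/2}\widehat{f_j}(NA\eta),\qquad v_j=e^{it\phi_j(D)}g_j.$$
Let $\mu$ be $(N\gamma^2)^{-1}$ times the image of $\nu$ under $(NA)^{-1}$. We have $\pm_j|NA\eta|=N\gamma^2\phi_j(\eta)+N\eta_n$, so a change of variables gives
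$$\|u_1\overline{u_2}\|_\nu=\|v_1\overline{v_2}\|_\mu,\qquad \mu(B(\eta,1/R))\lesssim m(R)R^{-s}\quad(R\ge1).\tag{3}$$
The first identity also holds without the conjugates.

**Phases.** Let $\Gamma_j=\{\eta:|\theta_j(A\eta)-\omega_j|\le3\varepsilon\gamma\}$. On $\Gamma_j$ we have $|A\eta|\sim|\eta|$, and
$$\pm_j\nabla^2\phi_j(\eta)[\zeta,\zeta]=\frac{\gamma^2|\zeta'\wedge\eta'|^2+|\eta_n\zeta'-\zeta_n\eta'|^2}{|A\eta|^3}\sim\frac{|\zeta\wedge\eta|^2}{|\eta|^3}.\tag{4}$$
The comparison is clear if $\gamma\gtrsim1$. For small $\gamma$, use $|\eta_n|\sim|\eta|$ and $\eta_n\,\zeta'\wedge\eta'=(\eta_n\zeta'-\zeta_n\eta')\wedge\eta'$. The formula also shows that derivatives of $\phi_j$ of order $k\ge2$ are $O_k(|\eta|^{1-k})$, uniformly in $\gamma$.

**Velocities.** We have $\nabla\phi_j(\eta)=p(\theta_j(A\eta))$, where, for unit vectors $\theta$,
$$p(\theta)=\gamma^{-2}(A\theta-\omega_1)=\Big(\frac{\theta'}\gamma,\,-\frac{|\theta-\omega_1|^2}{2\gamma^2}\Big).$$
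This affine map takes the unit sphere onto the ellipsoid
$$q(p):=|p'|^2+\gamma^2p_n^2+2p_n=0 .$$
The set $\Sigma_j=\nabla\phi_j(\Gamma_j)$ lies on this ellipsoid, within $O(\varepsilon)$ of $p^j=p(\omega_j)$, and $|p^j|\lesssim1$. Put $\mathbf n_j=\frac12\nabla q(p^j)=A^{-1}\omega_j$, so $|\mathbf n_j|\lesssim1$. For $\{j,k\}=\{1,2\}$,
$$\mathbf n_j\cdot(p^j-p^k)=\tfrac12,\qquad|\mathbf n_j\cdot(p-\tilde p)|\le C\varepsilon|p-\tilde p|\quad(p,\tilde p\in\Sigma_j).\tag{5}$$
The first identity is $\gamma^{-2}(1-\omega_1\cdot\omega_2)=\frac12$. The inequality follows from $\nabla q(\frac{p+\tilde p}2)\cdot(p-\tilde p)=0$. So far no constant depends on $\varepsilon$.

**Localization.** Split $\widehat{g_2}$ into pieces supported in unit cubes. Since $\widehat{g_1}$ is supported in $|\eta|\lesssim1$, the corresponding products have boundedly overlapping spatial Fourier supports. We may therefore assume that $\widehat{g_2}$ is supported in one unit cube, and $\mu$ in a ball of radius $O(1)$.

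Choose real cutoffs $\tilde\chi_j$, supported where $|\eta|\sim1$ and $|\theta_j(A\eta)-\omega_j|\le2\varepsilon\gamma$, and a unit-scale bump function $\beta$, so that
$$\chi_1=\tilde\chi_1,\qquad\chi_2=\tilde\chi_2(\cdot/\lambda)\,\beta$$
equal $1$ on the supports of $\widehat{g_1}$ and $\widehat{g_2}$ respectively. Their derivatives can be bounded uniformly, because $(\theta-\omega_1)/\gamma=(p',\gamma p_n)$ with $p=\nabla\phi_j$. Put
$$U_j(t)=e^{it\phi_j(D)}\chi_j(D).$$

**Kernels.** Let $K_j(t,\cdot)$ be the convolution kernel of $U_j(t)U_j(0)^*$. For $z=(t,x)$ put
$$d_j(z)=\operatorname{dist}(x,-t\Sigma_j).$$
This function is even and uniformly Lipschitz in $z$. Clearly $|K_j|\lesssim1$. Moreover, for every $M$,
$$|K_j(z)|\lesssim_M\langle z\rangle^{-M}\quad\text{if }d_j(z)\ge\varepsilon|t|,\tag{6}$$
$$|K_1(z)|\lesssim_M\langle t\rangle^{-\kappa}\langle d_1(z)\rangle^{-M},\qquad|K_2(z)|\lesssim_M\lambda^n\langle t\rangle^{-\kappa}\langle d_2(z)\rangle^{-M}.\tag{7}$$

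Estimate (6) follows by integration by parts, since the gradient of the phase is at least $d_j(z)\gtrsim|z|$. It also holds for the kernel of $U_j(t)$.

For $K_1$, (7) is the standard wave kernel bound. For $|t|\ge1$, split the amplitude into sectors of aperture $|t|^{-1/2}$. Each contributes $|t|^{-\kappa}$ times a function decaying rapidly away from a $1\times|t|^{1/2}\times\dots\times|t|^{1/2}$ plate tangent to $-t\Sigma_1$. By (4) the centres of these plates are $\gtrsim|t|^{1/2}$-separated, and summing gives the bound. For $K_2$, apply the same bound to the amplitude $\tilde\chi_2^2$, dilate by $\lambda$, and convolve with $\mathcal F^{-1}(\beta^2)$.

We shall also use the elementary inequality
$$\langle d_j(t,x)/r\rangle^{-n-1}\lesssim\int_{\mathbb R^n}\langle y\rangle^{-n-1}\,1_{\{d_j(t,x-ry)\le r\}}\,dy\qquad(r>0).\tag{8}$$

## 3. Flux and non-concentration

**Lemma 5.** If $\varepsilon$ is small enough, then for $\{j,k\}=\{1,2\}$ and every $z_0\in\mathbb R^{1+n}$,
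$$\int\langle d_j(z-z_0)\rangle^{-n-1}|U_k(t)g(x)|^2\,dz\lesssim\|g\|_2^2 .$$

*Proof.* By (8) and translation invariance, it suffices to integrate $|U_k(t)g(x)|^2$ over $\Omega=\{d_j\le1\}$. By the $TT^*$ method and Schur's test, it then suffices to show
$$|K_k(z-\tilde z)|\lesssim\langle z-\tilde z\rangle^{-n-2}\qquad(z,\tilde z\in\Omega).$$

Write $x=-tp+O(1)$ and $\tilde x=-\tilde t\tilde p+O(1)$ with $p,\tilde p\in\Sigma_j$. For $p^*\in\Sigma_k$,
$$x-\tilde x+(t-\tilde t)p^*=\zeta+O(1),\qquad \zeta=(t-\tilde t)(p^*-p)-y,\quad y=\tilde t(p-\tilde p).$$
By (5),
$$|\mathbf n_j\cdot\zeta|\ge(\tfrac12-C\varepsilon)|t-\tilde t|-C\varepsilon|y|,$$
while $|y|\le|\zeta|+C|t-\tilde t|$. Hence $|\zeta|\ge c_0|t-\tilde t|$ for small $\varepsilon$, with $c_0$ independent of $\varepsilon$.

Thus $d_k(z-\tilde z)\ge c_0|t-\tilde t|-O(1)$. Take $\varepsilon\le c_0/2$. Then (6) applies unless $|z-\tilde z|\lesssim1$, and in that case we use $|K_k|\lesssim1$. ∎

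We need the following theorem of Du and Zhang [5, Corollary 1.7 and Theorem 2.3]. Let $d\ge2$ and $1\le b\le d$. Let $\mu$ be a measure on $\mathbb R^{d-1}\times\mathbb R$ with $\mu(B(\cdot,\rho))\le\rho^b$ for all $\rho>0$. If $\widehat f$ is supported in the unit ball of $\mathbb R^{d-1}$, then for every ball $B_R$ of radius $R\ge1$ and every $\sigma>0$,
$$\int_{B_R}|e^{it\Delta}f|^2\,d\mu\le C_{d,b,\sigma}R^{b/d+\sigma}\|f\|_2^2.\tag{9}$$
Their normalization $\mu(B_R)=R^b$ can be arranged by adding a multiple of Lebesgue measure. By scaling, any fixed ball may replace the unit ball.

From now on $c>0$ denotes a small exponent depending only on $n$. It may decrease from line to line.

**Lemma 6.** Let $\mu$ be a finite measure on $\mathbb R^n$, let $\|h\|_{L^2(\mu)}=1$, and put $W=\widehat{h\mu}$.

(a) For every ball $B_R$ we have $\int_{B_R}|W|^2\lesssim R^n\sup_\eta\mu(B(\eta,1/R))$.

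(b) Suppose $\mu(B(\cdot,\rho))\le\rho^s$ for all $\rho>0$. If $|t|\sim R$ and $0<r\lesssim R$, then for all $x_0$,
$$\int_{d_j(t,x-x_0)\le r}|W(x)|^2\,dx\lesssim(r/R)^cR^{\kappa}.$$

*Proof.* For (a), majorize $1_{B_R}$ by a nonnegative function whose Fourier transform is $O(R^n)$ and supported in $|\eta|\lesssim1/R$. Then expand the square and apply Schur's test.

For (b), translate and dilate so that $x_0=0$ and $t=-1$. The dilation accounts for the factor $R^{n-s}=R^\kappa$. By (a), we may assume that the rescaled thickness $\delta$ is small. By duality we must show
$$\int|\widehat G|^2\,d\mu\lesssim\delta^c\|G\|_2^2\tag{10}$$
when $G$ is supported in the $\delta$-neighbourhood of $\{q=0\}\cap B(0,C)$, uniformly in $\gamma$.

We first prove (10) for the paraboloid $2p_n=-|p'|^2$ and for the unit sphere. It suffices to integrate over one ball $B$ of radius $\sim1/\delta$. Indeed, choose a Schwartz function $\varphi$ with compact Fourier support and $|\varphi|\ge1$ on the unit cube. Apply the local estimate to $\varphi(\delta\eta-l)\widehat G(\eta)$ and sum over $l\in\mathbb Z^n$.

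For the paraboloid, foliate the neighbourhood by vertical translates. Then (9) with $d=n$, $b=s$, and Cauchy–Schwarz give
$$\int_B|\widehat G|^2d\mu\lesssim_\sigma\delta^{1-s/n-\sigma}\|G\|_2^2 .$$

For the sphere, put $V(t,\eta)=\int e^{-i\eta\cdot p+it(|p|^2-1)}G(p)\,dp$. Its frequencies in $t$ are $O(\delta)$, so
$$|\widehat G(\eta)|^2=|V(0,\eta)|^2\lesssim\delta\int|V(t,\eta)|^2\langle\delta t\rangle^{-2}dt .$$
Apply (9) to $\mu\otimes dt$, with $d=n+1$ and $b=s+1$, on each time interval of length $1/\delta$. This gives
$$\int_B|\widehat G|^2d\mu\lesssim_\sigma\delta^{1-(s+1)/(n+1)-\sigma}\|G\|_2^2 .$$
Since $s<n$, both surfaces satisfy (10) with some exponent $c_1>0$.

The ellipsoid $\{q=0\}$ is an affine image of the unit sphere. The linear part of this map and its inverse have norms $O(\gamma^{-2})$. A change of variables therefore gives (10) with constant $\gamma^{-C}\delta^{c_1}$.

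On the other hand, $\{q=0\}\cap B(0,C)$ lies within $O(\gamma^2)$ of the paraboloid. This gives the constant $(\delta+\gamma^2)^{c_1}$. Use the first bound if $\gamma\ge\delta^{c_1/(2C)}$ and the second otherwise. ∎

## 4. Proof of Proposition 4

Let $h\in L^2(dt\,d\mu)$ have bounded support in time. Define
$$W(t,x)=\int e^{-ix\cdot\eta}h(t,\eta)\,d\mu(\eta).$$
For a time interval $I$ put
$$a_I^2=\int_I\|h(t)\|_{L^2(\mu)}^2\,dt,\qquad T_I=\int_IU_2(t)^*\,W(t)\,U_1(t)\,dt,$$
where $W(t)$ acts by multiplication. Since
$$\langle T_{\mathbb R}g_1,g_2\rangle=\iint\mathcal F_x(v_1\overline{v_2})\,h\,d\mu\,dt,$$
it suffices to bound $\|T_{\mathbb R}\|^2/a_{\mathbb R}^2$ by the right sides in Proposition 4. As $\mu(\mathbb R^n)\lesssim m(1)$, Cauchy–Schwarz gives
$$\|T_I\|\lesssim m(1)^{1/2}|I|^{1/2}a_I.\tag{11}$$

**Lemma 7.** Let $I,J$ be intervals with $R\le|t-t'|\le4R$ for all $t\in I$, $t'\in J$.

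(a) If $R\ge1$, then $\|T_IT_J^*\|\lesssim m(R)\,a_Ia_J$.

(b) Suppose $\sup m\le1$, and put $r=\min(|I|,|J|)$. Then for every $R>0$,
$$\|T_IT_J^*\|+\lambda^{-n}\|T_I^*T_J\|\lesssim(r/R)^c\,a_Ia_J .$$

*Proof.* Assume first that $R\ge1$. Write $v=U_2(\cdot)g$ and $\tilde v=U_2(\cdot)\tilde g$. Then
$$|\langle T_IT_J^*g,\tilde g\rangle|\le\int_{I\times\mathbb R^n}\int_{J\times\mathbb R^n}|\tilde v(z)W(z)|\,|K_1(z-z')|\,|W(z')v(z')|\,dz'dz .$$
Apply Cauchy–Schwarz, pairing $W(z)$ with $v(z')$ and $W(z')$ with $\tilde v(z)$. The result is at most $S(I,J,g)^{1/2}S(J,I,\tilde g)^{1/2}$, where
$$S(I,J,g)=\int_{I\times\mathbb R^n}|W(z)|^2\int_{J\times\mathbb R^n}|K_1(z-z')|\,|v(z')|^2\,dz'dz .$$

To estimate $S(I,J,g)$, translate time so that $0\in J$. Put $\rho=\max(1,|J|)\le3R$, and tile $\mathbb R^n$ by cubes $Q$ of side $\rho$ and centre $x_Q$.

Split $g=g1_{CQ}+g1_{(CQ)^c}$, with $C$ large. Lemma 5 applies to the wave generated by the first part. By (6), the wave generated by the second part is $O(k_\rho*|g|)$ on $J\times Q$, where $k_\rho(x)=|x|^{-n-1}1_{|x|\ge\rho}$. Thus, for every $z$,
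$$\int_{J\times Q}\langle d_1(z-z')\rangle^{-n-1}|v(z')|^2dz'\lesssim b_Q:=\|g\|_{L^2(CQ)}^2+\rho\,\big\|k_\rho*|g|\big\|_{L^2(Q)}^2 .$$
Since $\|k_\rho\|_1\lesssim1/\rho$, we have $\sum_Qb_Q\lesssim\|g\|_2^2$.

Use (7) with $M=2n+2$ and the Lipschitz property of $d_1$. For $z=(t,x)$ with $t\in I$, this gives
$$\int_{J\times\mathbb R^n}|K_1(z-z')|\,|v(z')|^2dz'\lesssim R^{-\kappa}\sum_Qb_Q\,\langle d_1(t,x-x_Q)/\rho\rangle^{-n-1}.$$
By (8),
$$S(I,J,g)\lesssim R^{-\kappa}\|g\|_2^2\,\sup_{x_0}\int_I\int_{d_1(t,x-x_0)\le\rho}|W(t,x)|^2\,dx\,dt.\tag{12}$$

The inner region lies in a ball of radius $O(R)$. By Lemma 6(a) and (3), $S(I,J,g)\lesssim m(R)a_I^2\|g\|_2^2$. This proves (a).

Now suppose $\sup m\le1$. Since $\mu$ is supported in a ball of radius $O(1)$, we have $\mu(B)\lesssim(\operatorname{rad}B)^s$ for every ball $B$. Lemma 6(b) and (12) give
$$S(I,J,g)\lesssim(\rho/R)^ca_I^2\|g\|_2^2.$$
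Hence $\|T_IT_J^*\|\lesssim(\max(1,r)/R)^ca_Ia_J$. The same argument applies to $T_I^*T_J$, with the indices $1$ and $2$ exchanged. The only difference is the factor $\lambda^n$ in (7). This proves (b) when $r,R\ge1$.

By (11), both products also have norm $O((rR)^{1/2}a_Ia_J)$. If $R<1$, this suffices. If $r<1\le R$, a suitable weighted geometric mean of $(rR)^{1/2}$ and $R^{-c}$ is at most $(r/R)^{c'}$ for some $c'>0$. ∎

**Proof of Proposition 4(a).** Up to a null set, $\mathbb R^2$ is the disjoint union of the following products $I\times J$ of dyadic intervals:

- equal or adjacent unit intervals;
- distinct nonadjacent intervals of length $R=2^k\ge1$ whose parents are adjacent.

At each scale an interval has $O(1)$ partners, so $\sum a_Ia_J\lesssim a_{\mathbb R}^2$ at that scale. By (11) and Lemma 7(a),
$$\|T_{\mathbb R}T_{\mathbb R}^*\|\lesssim\sum_{k\ge0}m(2^k)\,a_{\mathbb R}^2 .\qquad∎$$

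**Proof of Proposition 4(b).** Normalize $\sup m=1$. We draw two consequences from Lemma 7(b).

First, if $I$ and $J$ lie on opposite sides of a point $t_0$, then
$$\|T_IT_J^*\|\lesssim a_Ia_J.\tag{13}$$
Indeed, let $I_k$ and $J_k$ be the parts where $2^k\le|t-t_0|<2^{k+1}$, $k\in\mathbb Z$. Then $\|T_{I_k}T_{J_l}^*\|\lesssim2^{-c|k-l|}a_{I_k}a_{J_l}$, and we sum by Schur's test.

Second, if $\operatorname{dist}(I,J)\ge L\min(|I|,|J|)$ with $L\ge1$, then
$$\|T_I^*T_J\|\lesssim\lambda^nL^{-c}a_Ia_J.\tag{14}$$
For this, split the longer interval dyadically according to the distance from the shorter one, and sum a geometric series.

Let $B$ be the supremum of $\|T_I\|^2/a_I^2$ over bounded intervals with $a_I>0$. It is finite by (11), since $h$ has bounded support in time.

Fix such an interval $I$. Bisect it $k$ times, each time into two intervals with equal values of $a^2$. This gives $P=2^k$ intervals $I_i$ with $a_{I_i}^2=a_I^2/P$. Write $T_i=T_{I_i}$. By (13), the cross terms created in each generation have total norm $O(a_I^2)$. Therefore
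$$\|T_I\|^2\le Ck\,a_I^2+\Big\|\sum_iT_iT_i^*\Big\|\le Ck\,a_I^2+\Big(\sum_{i,l}\|T_i^*T_l\|^2\Big)^{1/2}.$$
The last step holds because $\sum_iT_iT_i^*$ has the same norm as the operator matrix $(T_i^*T_l)_{i,l}$.

Call $(i,l)$ *close* if $\operatorname{dist}(I_i,I_l)<P^{1/2}\min(|I_i|,|I_l|)$. The intervals are disjoint, so each is close to $O(P^{1/2})$ intervals at least as long as itself. Hence there are $O(P^{3/2})$ close pairs.

For close pairs use $\|T_i^*T_l\|\le Ba_I^2/P$. For the others use (14) with $L=P^{1/2}$. Taking the supremum over $I$, we get
$$B\le C\big(\log P+P^{-1/4}B+\lambda^nP^{-c/2}\big).$$
Choose $P$ to be a power of two comparable to $C_1\lambda^{2n/c}$, with $C_1$ large. The term containing $B$ is absorbed, and $B\lesssim\log(2\lambda)$. ∎

## 5. Proofs of Theorems 1 and 3

Normalize $\|f_j\|_2=1$. We use an angular Whitney decomposition, as in [10]. Partition the complement of the diagonal in $\mathbb S^{n-1}\times\mathbb S^{n-1}$ into products $\pi=\sigma_1\times\sigma_2$. These are grouped into families $\mathcal P_\gamma$, with $\gamma\le2$ dyadic, such that:

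- for $\pi\in\mathcal P_\gamma$, we have $\operatorname{dist}(\sigma_1,\sigma_2)\sim\gamma$ and $\operatorname{diam}\sigma_j\le\varepsilon\operatorname{dist}(\sigma_1,\sigma_2)$;
- a ball of radius $\gamma$ meets $\sigma_1\cup\sigma_2$ for only $O(1)$ members of $\mathcal P_\gamma$.

Let $F_\pi$ be the product obtained by restricting $\widehat{f_j}$ to $\{\theta_j\in\sigma_j\}$. Let $x_\pi,y_\pi$ be the norms of the two restricted data. Then $u_1u_2=\sum F_\pi$, and
$$\sum_\pi x_\pi^2y_\pi^2=1,\qquad\sum_{\pi\in\mathcal P_\gamma}x_\pi y_\pi\lesssim1.\tag{15}$$
By Fatou's lemma it suffices to bound finite subsums.

If $F_\pi\ne0$, we can choose $\omega_1\in\sigma_1\cap(\pm_1\Theta)$ and $\omega_2\in\sigma_2$. For $\nu=w\,d\xi$, Fubini's theorem then gives
$$m(R)\lesssim N^{n-2}\gamma^{n-3}R^{(3-n)/2}\min\{X,\ N\|w\|_\infty/R\}.\tag{16}$$

**Proof of Theorem 1(3).** For $n\ge4$, Proposition 4(a) and (16) give
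$$\|F_\pi\|_w\lesssim(N^{n-2}X\gamma^{n-3})^{1/2}x_\pi y_\pi.$$
Sum by the triangle inequality and (15). ∎

**Lemma 8.** Let $n=3$, and suppose $\|F_\pi\|_w^2\le B\,x_\pi^2y_\pi^2$ for all $\pi$. Then $\|u_1u_2\|_w^2\lesssim B\log(2+H)$ in the low-output case, and $\|u_1u_2\|_w^2\lesssim B$ otherwise.

*Proof.* Put $H'=2+H$ in the low-output case and $H'=2$ otherwise. Use Plancherel's theorem in $t$. If $(\tau,\xi)$ is produced by input frequencies $\xi_1,\xi_2$ of $F_\pi$, $\pi\in\mathcal P_\gamma$, then
$$\big|\tau^2-|\xi|^2\big|=|\xi_1||\xi_2|\,|\theta_1-\theta_2|^2\sim N_1N_2\gamma^2,\qquad|\xi\wedge\theta_1|\lesssim\lambda N\gamma .$$
By the first relation, different values of $\gamma$ give boundedly overlapping supports.

For small $\gamma$, such a point with $\xi\in\operatorname{supp}w$ satisfies $|\xi|\gtrsim\lambda N/H'$. This is automatic if the signs agree or $\lambda>4$, and otherwise it follows from the definition of $H$. Thus $\sigma_1$ lies within $O(H'\gamma)$ of $\pm\xi/|\xi|$. This last statement is trivial when $\gamma\gtrsim1$.

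Group the members of $\mathcal P_\gamma$ by the position of $\sigma_1$ at scale $H'\gamma$. On $\operatorname{supp}w$ the groups have boundedly overlapping supports. Hence
$$\|u_1u_2\|_w^2\lesssim B\sum_\gamma\ \sum_{\substack{\pi,\pi'\in\mathcal P_\gamma\\ \operatorname{dist}(\sigma_1,\sigma_1')\lesssim H'\gamma}}x_\pi y_\pi x_{\pi'}y_{\pi'} .$$

Fix a large $C$. By (15), the terms with $\operatorname{dist}(\sigma_1,\sigma_1')\le C\gamma$ sum to $O(1)$. Bound each remaining term by $x_\pi^2y_{\pi'}^2+x_{\pi'}^2y_\pi^2$. A pair of directions $(\theta,\tilde\theta)$ lies in $O(1)$ of the corresponding sets $\sigma_1\times\sigma_2'$ for each $\gamma$, and only when $\gamma\le|\theta-\tilde\theta|\lesssim H'\gamma$. These terms therefore sum to $O(\log H')$. ∎

**Proof of Theorem 1(1).** By (16) and the two parts of Proposition 4, Lemma 8 applies with
$$B\lesssim NX\log\big(2+\min\{\lambda,\ N\|w\|_\infty/X\}\big).$$
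This settles all cases except the low-output case, where it gives $\mathcal C(w)\lesssim NX\log(2+H)$.

To get the other bound in that case, split $w$ at $|\xi|=r_0:=X/\|w\|_\infty$. By (1), the inner part contributes $O(Nr_0\|w\|_\infty)=O(NX)$. For the outer part, $H\le N/r_0=N\|w\|_\infty/X$. ∎

**Proof of Theorem 1(2).** For $e\in\Theta$, let $Z_r$ be the cylinder centred at $0$ with axis $e$, length $N/10$ and radius $r$. By Lebesgue's differentiation theorem, we can choose $e$ so that for all small $r$ some translate of $Z_r$ has $w$-measure $\gtrsim Xr^2$. Put
$$\omega=\pm_1e,\qquad \xi_j^*=\pm_j\tfrac34N_j\omega,\qquad\widehat{f_1}=1_{\xi_1^*+Z_r},\qquad\widehat{f_2}=1_{\xi_2^*+2Z_r}.$$
These data are admissible for small $r$, and $\pm_j|\xi|=\omega\cdot\xi+O(r^2/N)$ on their supports. Hence
$$|\mathcal F_x(u_1u_2)(t,\xi)|\gtrsim|Z_r|\sim\|f_1\|_2\|f_2\|_2$$
for $\xi\in\xi_1^*+\xi_2^*+Z_r$ and $|t|\ll N/r^2$. A suitable translate of $w$ therefore has constant $\gtrsim(N/r^2)Xr^2=NX$. ∎

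**Proof of Theorem 3.** Only $O_{\gamma_0}(1)$ of the products $F_\pi$ are nonzero, and for each of them $\sup m\lesssim_{\gamma_0}1$. The estimate follows from Proposition 4(b).

For sharpness, fix $\xi_1^*,\xi_2^*$ of length $3/4$ with $\zeta:=\theta_1(\xi_1^*)-\theta_2(\xi_2^*)\ne0$. Put
$$\Pi=\{|\xi|\le r,\ |\xi\cdot\zeta|\le r^2\},\qquad\widehat{f_1}=1_{\xi_1^*+\Pi},\qquad\widehat{f_2}=1_{\xi_2^*+2\Pi}.$$
Let $\xi\in\Pi^*:=\xi_1^*+\xi_2^*+\Pi$. The phase $y\mapsto\pm_1|y|\pm_2|\xi-y|$ has gradient $\zeta+O(r)$ on $\xi_1^*+\Pi$, so it varies there by $O(r^2)$. As in the preceding proof, the estimate forces $\nu(\Pi^*)\lesssim r^2$.

For $n=3$ and $b<2$, spread mass $r^b$ uniformly over $\Pi^*$. For $n=2$ and $1\le b<3/2$, spread mass $r^{2b-1}$ uniformly over $\Pi^*$. In both cases $\nu(B(\cdot,\rho))\lesssim\rho^b$, while $r^{-2}\nu(\Pi^*)\to\infty$ as $r\to0$. ∎

## 6. Proof of Theorem 2

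**Lemma 9.** Let $S\subset\mathbb R^3$ be the graph of a $C^2$ function $\Phi$ over a closed disc of radius at most $1$. Suppose $|\nabla\Phi|\le C_1$ and $\nabla^2\Phi\ge C_1^{-1}$, where $C_1\ge1$. Let $\Psi\in C^2(\mathbb R^3)$ satisfy $|\nabla\Psi|\ge\beta$ and $|\nabla^2\Psi|\le c_1\beta$ everywhere. If $c_1$ is small in terms of $C_1$, then
$$\operatorname{area}(S\cap\{\Psi\in I\})\lesssim_{C_1}|I|/\beta .$$

*Proof.* Put $k(y)=\Psi(y,\Phi(y))$. Let $\zeta=(\zeta',\zeta_3)$ be the value of $\nabla\Psi$ at one point of $S$. Then $\nabla\Psi=\zeta+O(c_1\beta)$ on $S$.

If $|\zeta_3|\le|\zeta|/(4C_1)$, the derivative of $k$ in the direction $\zeta'/|\zeta'|$ is $\gtrsim\beta$. The claim follows by Fubini's theorem.

Otherwise $\nabla^2k=(\partial_3\Psi)\nabla^2\Phi+O(c_1\beta)$ is definite. After a change of sign, $\nabla^2k\gtrsim\beta$. In polar coordinates about the minimum point of $k$ on the disc we have $\partial_rk\gtrsim\beta r$. Hence $\int1_I(k)\,r\,dr\lesssim|I|/\beta$ on each ray. ∎

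Next we use a Cauchy–Schwarz argument that appears in Koch–Steinerberger [9]. Let $v_j=e^{it\phi_j(D)}g_j$, with $\widehat{g_j}$ supported in a set $A_j$. The space-time Fourier transform of $v_1v_2$ at $(\tau,\xi)$ is an integral of $\widehat{g_1}(a)\widehat{g_2}(b)$ over the fibre
$$a+b=\xi,\qquad\phi_1(a)+\phi_2(b)=\tau,\qquad (a,b)\in A_1\times A_2.$$
Its squared modulus is at most the fibre integral of $|\widehat{g_1}|^2$ times the fibre integral of $|\widehat{g_2}|^2$. Integrating in $\tau$ and $\xi$, and substituting $\xi=y+b$, we obtain
$$\|v_1v_2\|_w^2\lesssim\iint|\widehat{g_1}(a)|^2|\widehat{g_2}(b)|^2\,Q(a,b)\,da\,db,\tag{17}$$
where
$$Q(a,b)=\int_{\substack{y\in A_1\\ y+b-a\in A_2}}w(y+b)\,\delta\big(\phi_1(y)-\phi_2(y+b-a)-\phi_1(a)+\phi_2(b)\big)\,dy .$$

Now let $w=1_{\{\psi\in I\}}$. We fix a large absolute constant $\lambda_0>4$ in Case 2, and choose $c_*$ afterwards.

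**Case 1: equal signs and $\lambda\le\lambda_0$.** On each line with direction in $\Theta$, the function $\psi$ is monotone with derivative at least $\alpha$ in modulus. Thus $X\le|I|/\alpha$, and Theorem 1(1) applies with $H\le\lambda_0$.

**Case 2: $\lambda>\lambda_0$.** By Lemma 8 it suffices to estimate one $F_\pi$. Rescale as in Section 2, relabelling so that the index $1$ has the lower frequency. Then
$$d\mu=N^2\,1_I(\Psi(\eta))\,d\eta,\qquad\Psi(\eta)=\psi(NA\eta).$$
One of the two vectors $\omega_j$ belongs to $\pm\Theta$, and $\mathbf n_j\cdot\nabla\Psi=N\omega_j\cdot\nabla\psi$. Hence $|\nabla\Psi|\gtrsim N\alpha$. Also $|\nabla^2\Psi|\lesssim c_*N\alpha$.

Apply (17) to $\mu$. The integral $Q$ is taken over a level surface of $G(y)=\phi_1(y)-\phi_2(y+b-a)$, with $|y|\sim1$. In a neighbourhood of fixed size of the domain of integration, $G$ has uniformly bounded derivatives, and
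$$\nabla G=p^1-p^2+O(\varepsilon),\qquad\nabla^2G=\nabla^2\phi_1(y)+O(1/\lambda).$$

The vector $y$ is parallel to $A^{-1}\theta_1(Ay)=\mathbf n_1+O(\varepsilon)$. By (5), $|\nabla G|\sim1$ and $y$ is uniformly transversal to the level surface. By (4), $\nabla^2G$ is then uniformly definite on the tangent planes, provided $\lambda_0$ is large.

The relevant part of the level surface is therefore covered by $O(1)$ rotated graphs as in Lemma 9. That lemma gives
$$Q\lesssim N^2\,\frac{|I|}{N\alpha}=\frac{N|I|}\alpha.$$

**Case 3: opposite signs and $\lambda\le\lambda_0$.** Apply (17) directly, with $\phi_j=\pm_j|\cdot|$. The surface of integration is the ellipsoid
$$|y|+|y-(a-b)|=|a|+|b|,$$
which is nondegenerate for almost every $(a,b)$. Write it as $y=\frac12(a-b)+\mathcal E\vartheta$, $\vartheta\in\mathbb S^2$, where $\mathcal E$ is positive definite and $\|\mathcal E\|\lesssim N$.

Let $r_1,r_2$ be the distances to the foci, and $\varphi$ the angle about the axis. Then $dy=r_1r_2|a-b|^{-1}dr_1\,dr_2\,d\varphi$. Consequently the delta measure in $Q$ equals $\frac12r_1r_2\,d\vartheta$, and
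$$Q\lesssim N^2\operatorname{area}\{\vartheta\in\mathbb S^2:\Psi(\vartheta)\in I\},\qquad\Psi(\vartheta)=\psi\big(\tfrac12(a+b)+\mathcal E\vartheta\big).$$

The solid ellipsoid contains both $0$ and $a$, so $a=\mathcal E\zeta$ for some $|\zeta|\le2$. Since $a/|a|\in\Theta$,
$$2|\nabla\Psi|\ge|\zeta\cdot\nabla\Psi|=|a\cdot\nabla\psi|\ge N\alpha/2 .$$
Moreover $|\nabla^2\Psi|\lesssim c_*N\alpha$. Cover $\mathbb S^2$ by finitely many graphs and apply Lemma 9. This gives $Q\lesssim N|I|/\alpha$ and completes the proof. ∎
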